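# Short proofs of Shkredov's theorems on energies and structure of additive sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shkredov proved that sumsets and difference sets have large third energy, and characterised the sets with critical relations between various energies. We give short elementary proofs of these theorems, with bounds that are as strong or stronger. The proofs use no dyadic decomposition, eigenvalue estimate or tensor power trick, and they assume no form of the Balog–Szemerédi–Gowers theorem.

## 1. Results and previous work

The abstract of Shkredov's paper [S14] announces four theorems: a lower bound for the third energy of $A\pm A$, and three structural criteria. Its introduction calls the first two criteria the heart of the paper. We prove all four theorems. Theorem numbers for [S14] refer to the arXiv version.

Sets are finite subsets of an abelian group $G$, and functions are nonnegative and finitely supported. Put
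$$r_f(x)=\sum_y f(y)f(y+x).$$
For a set $B$, let $B_x=B\cap(B-x)$ and $r_B(x)=r_{1_B}(x)=|B_x|$. Define
$$E_k(B)=\sum_x r_B(x)^k,\qquad E(B,C)=\sum_x r_B(x)r_C(x),\qquad E(B)=E_2(B).$$
Throughout, $A$ is a set of size $n\ge1$ and $M\ge1$ is real. We abbreviate $r=r_A$, $E_k=E_k(A)$ and $E=E_2$.

### Energy of sumsets

**Theorem 1.** *Let $D=A-A$, and let $Z$ be $A+A$ or $A-A$. Put*
$$V=\sum_{x\in D}r_Z(x)^3,\qquad W=\sum_{x\in D}r_Z(x)r(x)^2.$$
*Then:*

- (a) $V^4\ge\max\{|Z|^{12},\ n^{45}E^{-9}|D|^{-2}\}$;
- (b) $V\ge n^{17/2}E^{-3/2}$;
- (c) $V\ge 2^{-3/2}n^{33/4}E^{-9/4}E_{3/2}(A')$ *for some $A'\subseteq A$ with $|A'|\ge n/2$;*
- (d) $W^2\ge n^5E\ge n^{13}|D|^{-2}E^{-1}$.

*In particular, if $|D|=Kn$ and $E\ll n^3/K$, then $E_3(A\pm A)\gg K^{7/4}n^4$.*

This contains every assertion of [S14, Theorem 30]. There, (b) and the first inequality of (d) need a connectedness hypothesis, and (b) and (c) lose a factor $\log n$. Shkredov states (c) for sets that are $(3/2,\beta,\gamma)$-connected with $\beta\le1/2$. For such sets $E_{3/2}(A')\ge\gamma E_{3/2}(A)/8$ by definition, which gives his form.

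### Sets of the form $H\dotplus\Lambda$

**Theorem 2.** *Let $k\ge1$ be an integer, $h=E_k/n^k$ and $L=16M$.*

(a) *If $E_{k+1}\ge nE_k/M$, then there are $H\subseteq A$ and $\Lambda\subseteq G$ such that the sum $H+\Lambda$ is direct and*
$$|H|\ge \frac h{2L},\quad |H-H|\le L^{2k+2}|H|,\quad |\Lambda||H|\le 2Ln,\quad |A\cap(H+\Lambda)|\ge\frac n{4L^{2k+4}}.$$

(b) *Conversely, suppose that $H,\Lambda\subseteq G$ and $R\ge1$ satisfy*
$$|H|\ge h/R,\quad |H-H|\le R|H|,\quad |\Lambda||H|\le Rn,\quad |A\cap(H+\Lambda)|\ge n/R.$$
*Then $E_{k+1}\ge nE_k/R^{4k+5}$.*

The case $k=2$ is [S14, Theorem 22], without the losses of $(n^3/E)^\varepsilon$ that occur there. It also improves the doubling bound $O(M^{15}\log^{16}M)$ of [S14, Proposition 20] to $O(M^6)$.

### Self-dual sets

Let $U(B)=\sum_sE(B_s)$. This is the quantity written $\|B\|_{\mathcal U^3}$ in [S14]. Fix $\gamma\in(0,1]$. We write $X\lesssim Y$ for $X\le(2M/\gamma)^{O(1)}Y$, and $X\approx Y$ for $X\lesssim Y\lesssim X$. Put $\Delta=E_3/E_2$, and call a set $H$ a *block* if
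$$|H|\gtrsim\Delta,\qquad |H-H|\lesssim|H|,\qquad E(A,H)\lesssim|H|^3.$$

**Theorem 3.** *Suppose that $U(B)\ge\gamma U(A)$ for all $B\subseteq A$ with $|B|\ge n/2$. Then $U(A)^2\gtrsim E_2E_4$ if and only if there is a set $P=-P$ such that:*

- (i) *$r(s)\approx\Delta$ for $s\in P$, and $\sum_{s\in P}r(s)^j\gtrsim E_j$ for $j=2,3,4$;*
- (ii) *$A_s$ contains a block for every $s\in P$;*
- (iii) *$|P|\gtrsim n$, and there are $\gtrsim n/\Delta$ pairwise disjoint blocks $H_i\subseteq A_{s_i}$ with $s_i\in P$.*

This is [S14, Theorem 46], without its powers of $\log n$. Our hypothesis follows from Shkredov's $U^3$-connectedness, with $\gamma$ replaced by $2^{-8}\gamma$. His second connectedness hypothesis is not needed. The upper bound $r(s)\lesssim\Delta$ appears in his proof rather than in his statement; see the remark in Section 5.

### The energies $T_s$

Let $T_s$ count the solutions of $a_1+\dots+a_s=a_{s+1}+\dots+a_{2s}$ in $A$, and put $K_s=n^{2s-1}/T_s$.

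**Theorem 4.** *Let $L=16M$. If $T_{2s}\ge n^{2s}T_s/M$, then some $A'\subseteq A$ satisfies*
$$|A'|\ge \frac n{2L^2},\qquad |iA'-jA'|\le L^{4(i+j)+1}K_s|A'|\quad\text{for all } i,j\in\mathbb N.$$
*Conversely, if $A'\subseteq A$, $|A'|\ge n/R$ and $|sA'-sA'|\le RK_s|A'|$, then $T_{2s}\ge n^{2s}T_s/R^{4s+1}$.*

In [S14, Theorem 23] the two bounds are $n/(M^3\log^{16/3}n)$ and $(M^3\log^4n)^{4(i+j)}MK_s|A'|$, up to constants. The statement there displays $K_2=n^3/E$; for general $s$ its proof gives $K_s$.

### What is simpler

The simplest earlier proof of Theorem 2(a) that I know is contained in Shkredov's later paper [S21, proof of Theorem 4], where it loses powers of $\log n$. For the other three theorems I know only the proofs in [S14].

| Theorem | Earlier proof | This paper |
|---|---|---|
| 1 | Eigenvalue lemma, quoted energy inequalities, dyadic pigeonholing, tensor powers | One explicit weight and one inequality, (5), giving all the bounds |
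| 2 | [S14]: dyadic pigeonholing and the asymmetric Balog–Szemerédi–Gowers (BSG) theorem. [S21]: dyadic pigeonholing, Hölder estimates for the energy of a level set, BSG, packing | One averaging lemma, packing |
| 3 | Eigenvalue lemma, dyadic pigeonholing, BSG, random selection with a large deviation bound | One threshold, the same lemma, greedy removal |
| 4 | Dyadic decomposition, Hölder, BSG, Plünnecke–Ruzsa | The same lemma, Plünnecke–Ruzsa |

There are two main new points. The first is the weight in Section 3. The second is that no reduction to BSG is needed in Theorems 2 and 4. Schoen's short proof of BSG, written for functions and for $k$ shifts, yields the structured set directly (Lemma 5).

That lemma adapts the dependent random choice argument of Gowers [G] and Schoen [Sch]; see also [RS, Lemma 3.1]. Several shifts are used in the same way in the sifting argument of Kelley and Meka [KM]. The packing step is Ruzsa's covering argument, as used in [S21]. Section 3 uses the Katz–Koester inclusion [KK] and a weighted form of a Cauchy–Schwarz step from [SS] and [S13].

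The only additive-combinatorial result we quote is the Plünnecke–Ruzsa inequality, and it is used only in Theorem 4.

## 2. Two elementary facts

The function $r_f$ is even, with $\sum_xr_f(x)=\|f\|_1^2$ and $r_f(0)=\|f\|_2^2$. It does not change when $f$ is reflected. Expanding the square gives $\|f*g\|_2^2=\sum_x r_f(x)r_g(x)$. So, for nonzero $f,g$ and either sign, Cauchy–Schwarz gives
$$\sum_x r_f(x)r_g(x)\ \ge\ \frac{\|f\|_1^2\,\|g\|_1^2}{|\operatorname{supp}f\pm\operatorname{supp}g|}.\tag{1}$$

For $t\in G^k$ put $f_t(y)=f(y)f(y+t_1)\cdots f(y+t_k)$. Then
$$\sum_{t\in G^k}r_{f_t}(x)=\sum_yf(y)f(y+x)\prod_{i=1}^k\sum_{t_i}f(y+t_i)f(y+t_i+x)=r_f(x)^{k+1}.\tag{2}$$

## 3. Proof of Theorem 1

Write $Z=A\pm A$, with the sign fixed throughout, and put $\rho=r_Z$ and $N=n^5/E$. Since $A_x\pm A\subseteq Z_x$, we have
$$|A_x\pm A|\le\rho(x).\tag{3}$$

**The weight.** Let $q(z)$ be the number of pairs $(a,b)\in A^2$ with $a\pm b=z$. Define $g$ on $A$ by
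$$g(a)=\Big(\sum_{b\in A}\frac1{q(a\pm b)}\Big)^{1/2},$$
and let $g=0$ elsewhere. We claim that
$$r_g\le\rho,\qquad \sum_{a\in A}g(a)^{-2}\le \frac E{n^2},\qquad \|g\|_1^2\ge N.\tag{4}$$

For $X\subseteq A$ we have $\sum_{a\in X}g(a)^2\le|X\pm A|$, because each $z\in X\pm A$ contributes $1/q(z)$ at most $q(z)$ times. Using $A_x+x=A_{-x}$ and (3), we get
$$r_g(x)=\sum_{a\in A_x}g(a)g(a+x)\le\frac12\sum_{a\in A_x}g(a)^2+\frac12\sum_{a\in A_{-x}}g(a)^2\le\rho(x).$$
Next, Cauchy–Schwarz gives $g(a)^{-2}\le n^{-2}\sum_bq(a\pm b)$. Summing over $a$ proves the second claim, as $\sum_zq(z)^2=E$. Finally, convexity of $u\mapsto u^{-2}$ gives $(\|g\|_1/n)^{-2}\le E/n^3$, which is the third claim.

**The main inequality.** Let $f$ be any function with support $A$. For $x\in D$, the function $f_x(y)=f(y)f(y+x)$ has support $A_x$ and sum $r_f(x)$. By (1), (3) and (4),
$$N\,\frac{r_f(x)^2}{\rho(x)}\le\sum_yr_{f_x}(y)r_g(y)\le\sum_yr_{f_x}(y)\rho(y).$$
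Sum over $x\in D$ and use (2) with $k=1$:
$$N\sum_{x\in D}\frac{r_f(x)^2}{\rho(x)}\ \le\ \sum_{x\in D}r_f(x)^2\rho(x).\tag{5}$$

**Take $f=1_A$.** By Cauchy–Schwarz and (5),
$$E^2\le W\sum_{x\in D}\frac{r(x)^2}{\rho(x)}\le \frac{W^2}N.$$
Thus $W^2\ge n^5E$. Since $E\ge n^4/|D|$ by (1), this proves (d).

**Take $f=g$.** Now the right side of (5) is at most $V$. By Hölder's inequality,
$$\sum_{x\in D}r_g(x)^{3/2}\le\Big(\sum_{x\in D}\frac{r_g(x)^2}{\rho(x)}\Big)^{3/4}V^{1/4}\le N^{-3/4}\,V.\tag{6}$$
Since $\sum_{x\in D}r_g(x)=\|g\|_1^2\ge N$, the left side is at least $N^{3/2}|D|^{-1/2}$. Hence $V^4\ge N^9|D|^{-2}$. Together with $V\ge\rho(0)^3=|Z|^3$, this is (a).

By (3), $\rho\ge n$ on $D$, so $|D|\le V/n^3$. Therefore $V^6\ge N^9n^6$, which is (b).

By (4) and Markov's inequality, the set $A'=\{a\in A:g(a)^2\ge n^3/(2E)\}$ has at least $n/2$ elements. Substituting $r_g\ge \frac{n^3}{2E}\,r_{A'}$ into (6) gives (c). ∎

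## 4. Proof of Theorem 2

**Lemma 5.** *Let $f\ne0$, let $\varphi=r_f/r_f(0)$, and let $k\ge1$ be an integer. Put $h=\sum_x\varphi(x)^k$ and $L=16M$, and suppose that $\sum_x\varphi(x)^{k+1}\ge h/M$. Then there is a set $H$, a translate of which lies in $\operatorname{supp}f$, such that*
$$\varphi\ge 1/L\ \text{ on }H,\qquad |H|\ge\frac h{2L},\qquad |H-H|\le L^{2k+2}|H|.$$

*Proof.* Scale $f$ so that $\varphi=r_f$. The set $Q=\{x:\varphi(x)\ge1/L\}$ has $|Q|\le L^kh$. For $t\in G^k$ put $b_t=\sum_{x\notin Q}r_{f_t}(x)$. Summing (2) over all $x$, summing it over $x\notin Q$, and evaluating it at $x=0$ give, respectively,
$$\sum_t\|f_t\|_1^2\ge\frac{16h}L,\qquad \sum_tb_t\le\frac hL,\qquad\sum_t\|f_t\|_2^2=1.$$
Hence some nonzero $f_t$ satisfies
$$\|f_t\|_1^2\ \ge\ 8b_t+\frac{8h}L\|f_t\|_2^2.$$
Let $\nu$ be the probability measure $f_t/\|f_t\|_1$. The first term on the right shows that
$$\sum_y\nu(y)\big(1-\nu(y+Q)\big)\le\frac18.\tag{7}$$
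The second term and Cauchy–Schwarz show that every set $Y$ satisfies
$$|Y|\ge\frac{8h}L\,\nu(Y)^2.\tag{8}$$

Let $X=\{y\in\operatorname{supp}\nu:\nu(y+Q)\ge3/4\}$. By (7), $\nu(X)\ge1/2$. For $y,y'\in X$, the set $(y+Q)\cap(y'+Q)$ has measure at least $1/2$, so $r_Q(y-y')\ge2h/L$ by (8). As $\sum_x r_Q(x)=|Q|^2$, it follows that
$$|X-X|\le\frac{L|Q|^2}{2h}\le L^{2k+2}\,\frac h{2L}.$$
Fix $y_0\in X$ and put $H=(X-y_0)\cap Q$. Then $y_0+H\subseteq X\subseteq\operatorname{supp}f$ and $\nu(y_0+H)\ge1/4$. By (8), $|H|\ge h/(2L)$, and so $|H-H|\le|X-X|\le L^{2k+2}|H|$. ∎

**Proof of Theorem 2(a).** Apply Lemma 5 to $f=1_A$. Since $r\ge n/L$ on $H$,
$$\sum_{a\in A}|A\cap(a+H)|=\sum_{x\in H}r(x)\ge\frac{n|H|}L.$$
Each term on the left is at most $|H|$. So the set
$$Y=\{a\in A:|A\cap(a+H)|\ge|H|/(2L)\}$$
has at least $n/(2L)$ elements.

Choose a maximal $\Lambda\subseteq Y$ for which the translates $\lambda+H$, $\lambda\in\Lambda$, are disjoint. Then $Y\subseteq\Lambda+H-H$, so $n/(2L)\le L^{2k+2}|\Lambda||H|$. By disjointness,
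$$n\ge|A\cap(H+\Lambda)|\ge\frac{|\Lambda||H|}{2L}\ge\frac n{4L^{2k+4}}.$$
Finally, translate $H$ into $A$, and translate $\Lambda$ by the opposite amount. ∎

**Proof of Theorem 2(b).** Let $B=A\cap(H+\Lambda)$. Then $|B-H|\le|\Lambda||H-H|\le R^2n$, so (1) gives
$$E(A,H)\ge E(B,H)\ge n|H|^2/R^4.$$
The function $p=r_H/|H|^2$ is a probability distribution bounded by $1/|H|$. By Jensen's inequality,
$$\Big(\frac n{R^4}\Big)^{k+1}\le\Big(\sum_xp(x)r(x)\Big)^{k+1}\le\sum_xp(x)r(x)^{k+1}\le\frac{E_{k+1}}{|H|}.$$
Now use $|H|\ge E_k/(Rn^k)$. ∎

## 5. Proof of Theorem 3

Suppose first that $P$ satisfies (i) and (ii). By (1), a block $H$ has $E(H)\gtrsim|H|^3\gtrsim\Delta^3$. Hence $U(A)\gtrsim|P|\Delta^3$. By (i), $E_2\lesssim|P|\Delta^2$ and $E_4\lesssim|P|\Delta^4$. Thus $U(A)^2\gtrsim E_2E_4$.

Conversely, suppose that $U(A)^2\gtrsim E_2E_4$. Call $B\subseteq A$ *large* if $|B|\ge n/2$. After replacing $M$ by a fixed power of $2M/\gamma$, every large $B$ satisfies
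$$E_3\le\sqrt{E_2E_4}\le M\,U(B)\le ME_3.\tag{9}$$
The first inequality here is Cauchy–Schwarz, and the last follows from $E(B_s)\le|B_s|^3\le r(s)^3$. In particular $E_4\le M^2\Delta E_3$.

**One threshold.** For large $B$ define
$$w(s)=\Delta r(s)^2+\frac{r(s)^4}{M^2\Delta}+E(A,A_s),\qquad P(B)=\Big\{s\in A-A:\ E(B_s)\ge\frac{w(s)}{4M}\Big\}.$$
By (2), $\sum_sE(A,A_s)=E_3$, so $\sum_sw(s)\le3E_3$. With (9), this gives
$$\sum_{s\in P(B)}r(s)^3\ge\sum_{s\in P(B)}E(B_s)\ge U(B)-\frac{3E_3}{4M}\ge\frac{E_3}{4M}.\tag{10}$$
In particular $P(B)$ is nonempty.

Let $s\in P(B)$. Each of the three terms of $w(s)$ is at most $4Mr(s)^3$, so
$$\frac\Delta{4M}\le r(s)\le4M^3\Delta,\qquad E(A,A_s)\le4Mr(s)^3.\tag{11}$$
The AM–GM inequality gives $w(s)\ge2r(s)^3/M$, and therefore
$$r(s)^3\ge|B_s|^3\ge E(B_s)\ge \frac{r(s)^3}{2M^2}.$$
Apply Lemma 5 to $f=1_{B_s}$, with $k=1$ and with $2M^2$ in place of $M$. After translation, it gives $H\subseteq B_s$ with $|H|\gtrsim|B_s|\gtrsim\Delta$ and $|H-H|\lesssim|H|$. By (11), $E(A,H)\le E(A,A_s)\lesssim|H|^3$. We have shown that
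$$B_s\text{ contains a block whenever }B\text{ is large and }s\in P(B).\tag{12}$$

Take $P=P(A)$. It contains every $P(B)$, and it is symmetric because $A_{-s}$ is a translate of $A_s$. Statement (12) gives (ii). By (10) and (11),
$$\sum_{s\in P}r(s)^j\gtrsim\Delta^{j-3}E_3\gtrsim E_j\qquad(j=2,3,4),$$
so (i) holds.

**Greedy removal.** Start with $B=A$. While $B$ is large, use (12) to remove a block from it. This produces disjoint blocks $H_i\subseteq A_{s_i}$, with $s_i\in P$, that cover more than half of $A$. Each has size $\lesssim\Delta$, so there are $\gtrsim n/\Delta$ of them. Finally,
$$|P|\Delta^2\gtrsim E_2\ge\sum_iE(H_i)\gtrsim\Delta^2\sum_i|H_i|\ge\frac{\Delta^2n}2.$$
This proves (iii). ∎

**Remark.** The statement of [S14, Theorem 46] displays only a lower bound for $r$ on $P$. Its proof takes $P$ inside a dyadic level set, and the "if" direction does need the upper bound.

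To see this, let $P=A$ be a union of $q^3$ independent subspaces of size $q^7$ over $\mathbb F_2$, where $q$ is a large power of $2$. Then $E_2,E_3,E_4$ have orders $q^{24},q^{31},q^{40}$. All the conditions on $P$ hold with absolute constants except $r(0)\lesssim\Delta$. Yet $U(A)^2\le E_3^2\ll q^{-2}E_2E_4$.

## 6. Proof of Theorem 4

We use the Plünnecke–Ruzsa inequality (see [P]): if $X\neq\emptyset$ and $|X+H|\le C|X|$, then $|iH-jH|\le C^{i+j}|X|$.

Let $f$ be the $s$-fold convolution of $1_A$, and let $\varphi=r_f/r_f(0)=r_f/T_s$. Then
$$h:=\sum_x\varphi(x)=\frac{n^{2s}}{T_s}=K_sn,\qquad\sum_x\varphi(x)^2=\frac{T_{2s}}{T_s^2}\ge \frac hM.$$
Let $H$ be given by Lemma 5 with $k=1$.

The function $\varphi/h$ is the distribution of $a_1+\dots+a_s-a_{s+1}-\dots-a_{2s}$, where the $a_i\in A$ are independent and uniform. This random element lies in $H$ with probability at least $|H|/(Lh)$. Fixing $a_2,\dots,a_{2s}$ suitably, we obtain a set $A'\subseteq A$, contained in a translate of $H$, with
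$$|A'|\ge\frac{n|H|}{Lh}\ge\frac n{2L^2}.$$
The first inequality says that $|H|\le LK_s|A'|$. The Plünnecke–Ruzsa inequality with $X=-H$ now gives
$$|iA'-jA'|\le|iH-jH|\le L^{4(i+j)}|H|\le L^{4(i+j)+1}K_s|A'|.$$

For the converse, apply (1) with both functions equal to the $s$-fold convolution of $1_{A'}$:
$$T_{2s}\ge\frac{|A'|^{4s}}{|sA'-sA'|}\ge\frac{(n/R)^{4s}}{RK_sn}=\frac{n^{2s}T_s}{R^{4s+1}}.$$
This completes the proof. ∎
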